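# Transversal structures on random planar graphs: straight-line drawings of almost linear area

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies the smallest integer grid on which a typical planar graph can be drawn with straight edges. The main result is that a uniformly random labelled planar graph with $n$ vertices has, with high probability, a planar straight-line drawing on a grid of size $n^{1/2+o(1)}\times n^{1/2+o(1)}$. The same holds for a uniformly random triangulation. The exponent is optimal, and the previously published area bounds for these graphs are quadratic. The drawing combines a transversal structure, built from a hierarchy of short cuts, with a lattice that meets every large axis-parallel box.

## 1. Introduction

A *straight-line drawing* of a planar graph places the vertices at distinct integer points and represents the edges by non-crossing segments. De Fraysseix, Pach and Pollack [9] and Schnyder [22] showed that a grid $O(n)\times O(n)$ suffices for every planar graph with $n$ vertices. Brandenburg [5] lowered the area to $8n^2/9+O(n)$. Nested triangles show that quadratic area is needed in the worst case, see the survey [8].

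Much work has gone into doing better on *typical* inputs. For a random triangulation, the algorithm of Bonichon, Felsner and Mosbah [4] uses a grid close to $7n/8\times7n/8$. For a random irreducible triangulation, Fusy [11] obtained $11n/27\times11n/27$ from the *transversal structures* introduced by He [15]; see [3] for related algorithms. These results improve the constant and leave the area quadratic. Almost linear area is known for special families such as outerplanar graphs [10]. Gordon [14] recently constructed universal point sets of size $n^{1+o(1)}$, but their coordinates are superexponential. We determine the exponent of the area for almost all planar graphs.

**Theorem 1.** *Let $R$ be a uniformly random labelled planar graph with $n$ vertices, or a uniformly random simple triangulation with $n$ vertices. With probability tending to $1$, $R$ has a straight-line drawing on a grid of size $n^{1/2+o(1)}\times n^{1/2+o(1)}$.*

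Any drawing uses $n$ grid points, so the exponent cannot be improved.

Theorem 1 follows from a deterministic criterion, stated in Section 2. In Section 3 we show that a suitable ordering of the vertices gives a drawing whose size is a weighted measure of its increasing paths. In Section 4 we construct orderings in which the parts left by short cuts are mutually incomparable, so that their *areas* add up instead of their side lengths. Section 5 analyses the resulting grid size, and Section 6 checks the criterion for random graphs.

Several ingredients come from earlier work. The passage from orderings to transversal structures is due to Kant and He [17], and the orientation property that guarantees planarity is Fusy's [11]. Separator-based layouts go back to Leiserson [18] and Valiant [25], whose layouts allow bends and crossings. Our cuts start from the fundamental cycles of Lipton and Tarjan [19]. The use of a quadratic irrational lattice to hit boxes is classical in discrepancy theory. The distance estimates follow the labelled-tree method of Chassaing and Schaeffer [7], and the passage through 3-connected components follows Chapuy, Fusy, Giménez and Noy [6].

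## 2. Regular triangulations: definitions

Graphs are simple. A *triangulation* is a plane graph all of whose faces are triangles. We consider a sequence of triangulations $G$ with $n\to\infty$ vertices, and write $X\lesssim Y$ for $X\le n^{o(1)}Y$. The $o(1)$ may depend on parameters declared fixed, and is otherwise uniform. The letter $C$ denotes constants, and $N_r(x)$ is the ball of radius $r$ around $x$.

An *$r$-bubble* is a closed disc bounded by a cycle of $G$ whose vertices lie in a ball of radius $r$. Its *size* $|Z|$ is its number of interior vertices. The sequence is *regular* if the following conditions hold.

- **R1 (Degrees).** All degrees are $\lesssim1$.
- **R2 (Growth).** A ball of radius $\rho$ that is not the whole graph has $\gtrsim\rho^4$ vertices.
- **R3 (Few bubbles).** For fixed $r$ and all $A\ge1$, an $r$-bubble $Z$ contains $\lesssim1+|Z|A^{-3/2}$ $r$-bubbles of size at least $A$ with disjoint interiors.
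- **R4 (Short chains).** For fixed $r$ and $\eta>0$, the chains of $r$-bubbles $Z_0\supset Z_1\supset\cdots$ with $|Z_i|-|Z_{i+1}|\ge n^\eta$ have bounded length.

Given $r$ and $\eta$, the *rank* of a bubble is the greatest length of such a chain starting from it.

**Theorem 2.** *Regular triangulations have straight-line drawings on grids of size $n^{1/2+o(1)}\times n^{1/2+o(1)}$.*

## 3. From orderings to straight-line drawings

### 3.1. Lattice width

The *lattice width* of a convex set is the least length of its image under a nonzero linear form that is integral on the lattice.

**Fact 1** (Hurkens [16]). *A compact convex set in the plane with lattice width at least $3$ contains a lattice point.*

Let $F$ be a triangulation with $|F|$ inner vertices. Let $s(F)$ be the least $s\ge1$ such that $F$ can be drawn in *every* lattice triangle of lattice width at least $s$, with the outer vertices at prescribed corners. In particular $F$ can be drawn on a square grid of side $\lceil s(F)\rceil$.

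**Lemma 1.** *Let $F'$ be obtained from $F$ by emptying triangles with disjoint interiors, whose contents are the triangulations $F_1,\dots,F_p$. Then $s(F)\le C(|F'|+1+\sum_i s(F_i))$.*

*Proof.* Assume first that $p=0$, and put $k=2|F|+1$. Schnyder [22] gives the vertices barycentric coordinates in $\frac1k\mathbb Z$ such that, for each edge $uv$ and each other vertex $w$, some coordinate of $w$ exceeds those of $u$ and $v$. He shows that any placement with this property is planar. If the outer triangle has lattice width at least $7k$, Fact 1 moves each inner vertex to a lattice point while changing its coordinates by at most $3/(7k)$. The property is preserved.

In general, fill the $i$-th emptied face with $\lceil s(F_i)\rceil$ nested triangles, triangulate, and apply the first case. Each nested triangle adds at least $2$ to the lattice width, so $F_i$ fits in its face. ∎

### 3.2. Admissible orders

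Let $F$ be bounded by a triangle of $G$, with $|F|\ge1$. Emptying its maximal separating triangles leaves a triangulation $H^+$ that is $K_4$ or is 4-connected. Write $F_\phi$ for the content of an inner face $\phi$ of $H^+$.

Assume that $H^+$ is 4-connected. Let $a,b,a'$ be its outer vertices in counterclockwise order, and let $bb'a'$ be the inner face at the edge $ba'$. Then $H=H^+-ba'$ is a 3-connected irreducible triangulation with outer quadrangle $a,b,b',a'$. Each inner vertex $v$ of $H$ receives the *mass*
$$\mu_v=\sum_{\phi\ni v}(|F_\phi|+1).$$

An order on the vertices of $H$ is *admissible* if $a,b$ come first, $a',b'$ come last, and every inner vertex has at least two lower and two higher neighbours.

**Lemma 2** (Kant and He [17]). *Given an admissible order, the inner edges of $H$ can be coloured so that the following holds when red edges are directed upward and blue edges downward.*

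- *Clockwise around each inner vertex come four nonempty intervals of edges: outgoing red, outgoing blue, ingoing red, ingoing blue.*
- *The inner edges at $a,b'$ are red, and those at $a',b$ are blue.*

*Moreover, every inner face has a bicoloured angle at an inner vertex.*

*Proof.* The vertices before an inner vertex $v$ induce a 2-connected graph, and so do those after it; a single edge counts as 2-connected. Hence the lower neighbours of $v$ are consecutive on a boundary path from $a$ to $b$. List them from left to right, and list the higher neighbours likewise.

Colour red the leftmost lower edge and the rightmost higher edge of $v$. Colour blue the two other extreme edges. A conflict would give some face two median vertices, so there is none. Colour the remaining edges arbitrarily.

The list of lower neighbours has no internal local maximum, since $v$ would be its only higher neighbour. If $u$ comes before the minimum of the list, then $u=a$ or $uv$ is the rightmost higher edge of $u$. So $uv$ is red. The edges after the minimum are blue, and the higher edges are treated symmetrically.

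Finally, a face has a bicoloured angle at its median vertex if that vertex is inner, and at its only inner vertex otherwise. ∎

This is a transversal pair of bipolar orientations. Its orientation is acyclic [11, Proposition 1].

The *cost* $\Phi(H)$ is the least $\varphi$ for which there are an admissible order and numbers $\theta_v>0$, for the inner vertices, satisfying
$$\sum_{v\in\pi}\theta_v\le\varphi\quad\text{for every increasing path }\pi,\qquad\sum_v\frac{\mu_v}{\theta_v}\le\varphi.\tag{1}$$

**Proposition 1.** *If $\kappa\ge1$ and $s(F_\phi)\le\kappa\sqrt{|F_\phi|+1}$ for all $\phi$, then $s(F)\le C\kappa\,(\Phi(H)+\sqrt{|F|})$.*

*Proof.* Let $\Lambda=\{(i+j\sqrt2,\ i-j\sqrt2):i,j\in\mathbb Z\}$. A nonzero form $\xi$ integral on $\Lambda$ satisfies $|\xi_1\xi_2|\ge1/8$, because $8\xi_1\xi_2=2p^2-q^2$ for some integers $p,q$ that are not both zero. This gives the following property.

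(∗) *If a convex set contains a segment of positive slope and one of negative slope, both with $|\Delta x\,\Delta y|\ge\alpha$, then its lattice width is at least $\sqrt{\alpha/2}$.*

Take a lattice triangle of large lattice width $w$, and map its corners $a,b,a'$ affinely to $(-1,-1),(3,-1),(-1,3)$. By Fact 1, every point is within $C/w$ of the lattice. Put $\delta=1000C/w$, and choose three lattice points near $0$, $\delta(1,1)$ and $\delta(\sqrt2,-\sqrt2)$. After an affine change of coordinates close to the identity, they generate the sublattice $\delta\Lambda$.

Place $b'$ at a lattice point near $(1/2,1/2)$. The face $bb'a'$ then has lattice width at least $w/C$. Rescale so that the sublattice is $\Lambda$. We obtain a square of side at least $w/C$ such that $a,b,b',a'$ lie respectively to its south-west, south-east, north-east and north-west.

We now give each inner vertex a box. By (1), there are intervals $J_v\subseteq[0,\Phi(H)]$ of length $\theta_v$ such that $J_u$ is below $J_v$ whenever $u$ is a lower neighbour of $v$. Lay out intervals $I_v$ of length $\mu_v/\theta_v$ consecutively, along a linear extension of the orientation of Lemma 2. Dilate the boxes $I_v\times J_v$ by $C'\kappa$, where $C'$ is a large constant. They fit in the square when $w$ exceeds the stated bound. By (∗) and Fact 1, we can place $v$ at a point of $\Lambda$ in the middle ninth of its box.

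Red edges now point north-east and blue edges south-east. The two edges of a bicoloured angle lie in consecutive open quadrants, so every inner face is positively oriented. Hence the drawing of $H^+$ is planar.

Each inner face $\phi$ of $H$ has a red and a blue edge, each with an inner end. Both edges satisfy $|\Delta x\,\Delta y|\ge(C'\kappa)^2(|F_\phi|+1)/9$. By (∗), $\phi$ has lattice width at least $s(F_\phi)$ for $\Lambda$, and hence also for the full lattice. So each $F_\phi$ can be inserted. ∎

## 4. Cutting an irreducible triangulation

Throughout this section $G$ is regular and $H$ is as in Section 3.2. Every statement has a symmetric version, with bottom and top exchanged.

### 4.1. Layers, pieces and moves

A *lower set* $L$ contains $a,b$ but not $a',b'$, and both $L$ and its complement induce 2-connected graphs. Since $H^+$ is 4-connected, $\{a,b\}$ and the complement of $\{a',b'\}$ are lower sets. The edges leaving $L$ form a strip of triangles from $aa'$ to $bb'$. The two sides of this strip are simple paths, since a repeated vertex would be a cut vertex. The side in $L$ is the *rim* and the other side is the *front*.

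A *layer* is a difference $X=L'\setminus L$ of two nested lower sets. Its cost $\Phi(X)$ is defined by (1), with $L$ counted as lower than $X$ and the complement of $L'$ as higher. If an intermediate lower set splits $X$ into $X_1,X_2$, concatenating the orders gives
$$\Phi(X)\le\Phi(X_1)+\Phi(X_2).\tag{2}$$
A layer is *nested* in $X$ if its two lower sets lie between $L$ and $L'$.

A *piece* is a connected component $K$ of a layer. The set $L\cup K$ is again a lower set, because each vertex of the layer has two disjoint paths to either side within its own component. Thus $K$ is a layer. If $X$ has components $K_i$, rescale each $\theta$ so that its increasing paths have weight at most $1$. An increasing path stays in one component, so
$$\Phi(X)^2\le\sum_i\Phi(K_i)^2.\tag{3}$$

The faces incident with a piece $K$ form a disc $D$. By 2-connectivity its boundary is a simple cycle. It consists of a *bottom arc* $B$ on the rim of $L$, a *top arc* $T$, and two edges joining them. Each arc has at least one edge, and every inner edge of $D$ has an end in $K$. The *apex* of an edge of an arc is the third vertex of its face in $D$. The *front of $K$* is the part of the front of $L$ between the two ends of $T$; its internal vertices are in $K$.

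Seen in $G$, the disc satisfies
$$|D|\le\mu(K)\lesssim|D|,\tag{4}$$
where $\mu(K)$ is the total mass of $K$.

**Lemma 3.** *Let $f$ be the apex of an edge of $B$. There is a piece $Y$ with $f\in Y\subseteq K$ such that $L\cup Y$ is a lower set and the top arc of $Y$ consists of neighbours of $f$. For some choice of $f$, one has $Y=\{f\}$.*

*Proof.* Let $w,w'$ be the first and last vertices of the front adjacent to $f$. Let $Y$ consist of $f$ and the vertices outside $L$ lying strictly below the path $wfw'$. The complement of $L\cup Y$ is the block of $H-L-f$ containing $a'b'$. It meets the neighbourhood of $Y$ along the neighbours of $f$ from $w$ to $w'$.

The set $Y$ is connected, and $L\cup\{f\}$ is 2-connected. Every other vertex of $Y$ has three internally disjoint paths to distinct vertices of $L\cup\{f\}$. At most one of them passes through $w$ or $w'$. Hence $L\cup Y$ is 2-connected.

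We have $Y=\{f\}$ when no chord of the front ends at $f$. Take a chord $w_iw_j$ of the front of $K$ with minimal span, or take the two ends of this front if there is no chord. No vertex strictly between them is on a chord. If none of these vertices is an apex, then $w_i,\dots,w_j$ have a common neighbour in $L$. This gives a separating triangle, or a bottom arc with no edge. Both are impossible. ∎

We call this a *move at $f$*, and say that it *absorbs* $Y$. Repeating moves that absorb one vertex gives an admissible order on any layer. Taking $\theta_v=\sqrt{\mu_v}$ yields
$$\Phi(X)\le\sum_{v\in X}\sqrt{\mu_v}.\tag{5}$$

### 4.2. Rays and tame arcs

A move can absorb a large region behind a narrow neck of an arc. The following notions ensure that every absorbed region is a bubble.

Let $D_0$ be the disc of a piece. The *height* $h$ is the distance in $D_0$ to a chosen arc. A *ray* from that arc is a walk $p_0,\dots,p_\ell$ in $D_0$ with $h(p_0)=0$ and $h(p_i)\ge i-2$. A walk *$\gamma$-shadows* the ray if it stays within distance $\gamma$ of the ray in $D_0$, and its height never falls more than $\gamma$ below an earlier value. Two vertices within distance $\gamma$ of the ray whose heights differ by $j$ are at distance at most $j+O(\gamma+1)$.

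A curve *follows* a walk if it is a small perturbation of the walk that avoids the vertices and, apart from its ends, lies in the interior of the disc. Consider a curve following a ray and starting on an edge of the arc. List the vertices of the piece in the successive faces that it meets. This gives a walk in the piece, called the *spine* of the curve. It starts at an apex, contains all vertices of the ray that lie in the piece, and 4-shadows the ray.

Fix a large absolute constant $\gamma_1$, and then a much larger one $\gamma_2$.

- A path in a disc $D$ is *straight* if, in one direction, it $\gamma_2$-shadows a ray of some disc $D_0\supseteq D$. A path contained in a ball of radius $1$ is also called straight.
- An arc $B$ of $D$ is *$\lambda$-tame* if every subpath $B[u,v]$ lies within distance $\gamma_2$ of a connected subgraph with at most $\lambda(d_D(u,v)+1)$ vertices.

Straight arcs are $\lambda_0$-tame for an absolute constant $\lambda_0$: use the portion of the ray between the two heights. An arc has *order $g$* if it splits into at most $g+1$ straight paths and is $\lambda_g$-tame, where $\lambda_g=C_0^g\lambda_0$ and $C_0$ is a large constant. These properties pass to subpaths in smaller discs.

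A piece is *standard* if one arc is straight and the other has order $5$. A piece is a *pocket* if one arc is straight, the other splits into at most $9$ straight paths, and its disc is an $r_0$-bubble. Here $r_0$ is a constant fixed by the proof of Lemma 5.

**Lemma 4.** *Let $\mu(K)\le m$, and assume that $|B[u,v]|\lesssim d_D(u,v)+m^{1/4}$ for all $u,v\in B$. Then every vertex of $D$ is at distance $\lesssim m^{1/4}$ from $T$ in $D$.*

*Proof.* Let $\rho$ be the greatest distance in $D$ to the boundary. The interior of $D$ contains a ball of $G$ of radius $\rho-1$, so $\rho\lesssim m^{1/4}$ by R2 and (4).

It remains to treat an internal vertex $y$ of $B$. Cut $B$ into two parts at $y$. Colour each vertex of $D$ according to the nearest of these two parts and $T$. Sperner's lemma gives a vertex within $\rho+1$ of all three. So there are $u,v\in B$, on either side of $y$, within $2\rho+2$ of each other and of $T$. Now use the bound on $|B[u,v]|$. ∎

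By R1, the hypothesis holds when $B$ has bounded order.

### 4.3. Floods

Let $z_1,\dots,z_k$ be a walk in $K$ starting at the apex of an edge of $B$. The *flood* along this walk starts with a move at $z_1$. Then take $i=1,2,\dots$ in turn. As long as $z_{i+1}$ is not absorbed, it lies in a piece whose bottom arc contains $z_i$. Make a move in that piece at the apex of a bottom edge incident with $z_i$.

**Lemma 5.** *Let $K\subseteq K_0$ be pieces with discs $D\subseteq D_0$ and bottom arcs $B\subseteq B_0$, where $B_0$ has order $g\le5$. Assume that the walk $\gamma_1$-shadows a ray $P$ from $B_0$ of length $\ell$.*

1. *All moves are made within bounded distance of $P$, so there are $\lesssim\ell+1$ of them. Every absorbed piece is a pocket.*
2. *The final rim in $D$ splits into at most $g+4$ straight paths. Each remaining piece, with disc $D'$ and bottom arc $B'$, satisfies $|B'[u,v]|\lesssim d_{D'}(u,v)+\ell+1$.*
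3. *If $z_k$ has a neighbour on $T$, the bottom arc of each remaining piece has order $g+1$.*

*Proof.* In this proof, $O(1)$ denotes quantities depending only on $\gamma_1$.

Consider a stage at which $z_1,\dots,z_i$ have been treated. By Lemma 3, each vertex of the current front in $D$ is adjacent to $B$, or to a vertex where a move was made. In the second case it is joined to some $z_j$, $j\le i$, by a path of length at most $2$ through absorbed vertices.

We claim that, for $o_1,o_2,o_3$ in this order on the front,
$$h(o_2)\ge\min(h(o_1),h(o_3))-O(1).\tag{6}$$
We may assume that the minimum is at least $2$. Then $o_1$ and $o_3$ are joined through the walk by a path whose heights are at least $\min(h(o_1),h(o_3))-O(1)$. The vertex $o_2$ is joined to $B$, directly or down the walk, by a path whose heights are at most $h(o_2)+O(1)$. Both paths lie in the disc between $B$ and the front, so they meet. This proves (6). The strip of triangles transfers (6) to the rim.

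Call a rim vertex *old* if it is in $B$, and *new* otherwise. New vertices are within distance $3$ of $z_1,\dots,z_i$. They form an interval of the rim, because the absorbed set is connected. Cut this interval at a highest vertex. By (6), both parts are straight. Hence the rim splits into at most $g+4$ straight paths at every stage.

Consider a move at $f$ absorbing $Y$. The top arc of $Y$ is adjacent to $f$, and the ends of its bottom arc are within distance $2$ of $f$. By (6), all vertices of this bottom arc have height at least $h(f)-O(1)$. Its new vertices also have height at most $h(f)+O(1)$, so they are within $O(1)$ of $f$ in $D_0$. Each maximal old subpath therefore has both ends within $O(1)$ of $f$. By tameness of $B_0$, it lies in a ball of bounded radius around $f$. This fixes $r_0$ and proves the first assertion.

There are $\lesssim\ell+1$ new vertices. Applying the tameness of $B_0$ to the first and last old vertices of $B'[u,v]$ completes the second assertion.

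Finally, assume that $z_k$ has a neighbour on $T$. Then $z_k$ is on the rim, and its height is maximal there up to $O(1)$. Each remaining bottom arc lies on one side of $z_k$. By (6), it consists of an old part followed by one straight path, either of which may be empty.

Tameness needs checking only for an old vertex $u$ and a new vertex $v$. Put $j=d_{D'}(u,v)$, so that $h(v)\le j$. The new part up to $v$ is covered by an initial portion of $P$ of length $j+O(1)$. The last old vertex is within $O(1)$ of $p_0$, hence within $2j+O(1)$ of $u$ in $D_0$. The tameness of $B_0$ covers the old part. ∎

### 4.4. Balanced cuts

A single geodesic from $B$ to $T$ need not split the mass evenly. We use one ray from each arc.

**Lemma 6.** *Let $K$ have mass $m$. One of the following holds.*

1. *Some geodesic ray from $B$ carries mass at least $m/100$ in $K$.*
2. *There is a simple curve $\Gamma$ from $B$ to $T$ with mass at most $4m/5$ on each side. It consists of a part $\Gamma_P$ following a ray $P$ from $B$, and a part $\Gamma_Q$ following, backwards, a ray $Q$ from $T$.*

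*Proof.* Assume that the first case fails. Take a shortest-path forest to $B$, and let $P(v)$ be its path from $B$ to $v$. Together with $B$, the forest is a spanning tree of $D$. For an edge $e$ outside this tree, let $\nu(e)$ be the mass strictly inside its fundamental cycle. Put $\nu=0$ on tree edges.

Suppose that $\nu(e)\le m/2$ for all $e$. As $t$ runs along $T$, the mass strictly to the left of $P(t)$ goes from $0$ to $m$, by steps of at most $0.51m$. At the first $t$ where it reaches $m/5$, a curve following $P(t)$ works, with $Q$ trivial.

Otherwise, choose $e$ with $\nu(e)>m/2$ and with minimal fundamental region. The two other edges of the face on its inner side have values at most $m/2$, whose sum is at least $\nu(e)-m/100$. So some edge $uv$ has $m/5\le\nu(uv)\le m/2$.

Perturb the walk formed by $P(u)$, $uv$ and the reverse of $P(v)$ into a simple curve from $B$ to $B$. It cuts off a mass between $0.2m$ and $0.52m$. Follow a geodesic from $T$ to $u$ until it first meets this curve, near a vertex $y$. The disc is now divided into three regions, and one of the two outer ones has mass at least $0.24m$. Let $\Gamma$ be the curve separating that region from the other two.

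The curve $\Gamma$ starts along $P(y)$, $P(u)$ or $P(v)$; call this ray $P$. In the first case, $Q$ is the geodesic from $T$ to $y$. In the other cases, $Q$ continues from $y$ along the other forest path, and then crosses $uv$. Subpaths of the forest paths are geodesics. So the length of $Q$ exceeds the distance from $T$ to its end by at most $2$, and $Q$ is a ray. ∎

**Proposition 2.** *A standard piece $K$ of mass $m$ contains pairwise disjoint nested pockets $Y_j$ and standard pieces $K_i$ such that*
$$\Phi(K)\le\sum_j\Phi(Y_j)+\Big(\sum_i\Phi(K_i)^2\Big)^{1/2}.\tag{7}$$
*There are $\lesssim m^{1/4}$ pockets, and $\mu(K_i)\le0.99m$ for all $i$.*

*If instead $K$ is a pocket with at least two vertices, the same holds with an extra term $\sqrt m$ in (7), and without the bound on $\mu(K_i)$. In that case all $Y_j$ and $K_i$ are proper subsets of $K$.*

*Proof.* Let $K$ be standard, with $T$ straight and $B$ of order $5$. By Lemma 4, all rays of $D$ have length $\lesssim m^{1/4}$.

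*Step 1.* Flood from the bottom along the spine of the ray given by Lemma 6(1), or along the spine of $\Gamma_P$. In the first case, the remaining mass is at most $0.99m$ and we go to Step 3.

*Step 2.* Let $K'$ be a remaining piece, with front $O'$ and top arc $T'$. Let $D^+$ be the disc between $O'$ and $T'$. It contains all edges with both ends in $K'$. The curve $\Gamma_P$ avoids $D^+$, since each face that it meets has an absorbed vertex. If $\Gamma_Q$ also avoids $D^+$, nothing needs to be done. Otherwise, traverse $\Gamma_Q$ from $T$ and modify it as follows.

- Discard the part after its last visit to $D^+$.
- Replace each excursion between two visits by the part of $O'$ joining its ends.
- If it starts outside $D^+$, replace its initial part by a part of $O'$, starting from the end of $T'$ on the side of its starting point.

Each replaced part bounds a disc with its replacement, together with a portion of $T$ in the last case. This disc lies on the lower side of $O'$. It avoids $B$. It also avoids $\Gamma_P$, which starts on $B$ and cannot cross its boundary.

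Let $o\in K'$ be a vertex of the replacement. It is joined to $B$ or to $\Gamma_P$ by a curve running below $O'$, made of at most two edges and a segment in a face. This curve must leave the disc through the replaced part. So $o$ is within distance $3$ of $Q$. If two such curves reach the replaced part in the wrong order, they intersect, and their starting vertices are at bounded distance.

Hence the vertices of $K'$ met along the modified curve form a walk that shadows $Q$ with an absolute constant, which we may take to be $\gamma_1$. If necessary, prepend neighbours of an end of $T'$, so that the walk starts at an apex. It ends next to the bottom arc of $K'$. Flood $K'$ from the top along this walk.

Do this for every $K'$. By Lemma 5, all top arcs now have order $1$. No edge of a remaining piece crosses $\Gamma$, so each piece has mass at most $4m/5$.

*Step 3.* The rim obtained in Step 1 consists of at most $9$ straight paths, joined by at most $8$ *junction edges*. In each piece whose bottom arc contains junction edges, take the median one. Take a geodesic from the top arc to its apex, and flood from the top along a spine of this geodesic ending at the apex. By Lemmas 5(2) and 4, the geodesic has length $\lesssim m^{1/4}$.

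The junction edge now belongs to no bottom arc. After four rounds, all bottom arcs are straight and all top arcs have order $5$. Thus the remaining pieces are standard.

Step 3 uses at most $8$ floods. The moves of Steps 1 and 2 are made at distinct vertices near $P$ or $Q$. So there are $\lesssim m^{1/4}$ moves in all. Inequality (7) follows from (2), (3) and the triangle inequality.

Now let $K$ be a pocket with $T$ straight. Make one move from the bottom that absorbs a single vertex, at cost at most $\sqrt m$. The rim then has $\lesssim1$ vertices and splits into at most $11$ straight paths. Apply Step 3, which again takes four rounds. ∎

## 5. Analysis of the grid size

**Proposition 3.** *Let $G$ be regular. Uniformly in $F$, we have $\Phi(H)\lesssim\sqrt{|F|}$.*

*Proof.* Fix $\eta>0$ and put $\tau=n^\eta$. Write $D(Y)$ for the disc of a pocket $Y$. We prove by induction on the rank of $D(Y)$, as an $r_0$-bubble, that
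$$\Phi(Y)\lesssim\tau\sqrt M,\qquad M=\mu(Y).\tag{8}$$
The rank is bounded by R4. The inner vertices of $H$ form a pocket of mass $O(|F|)$, and $\eta$ is arbitrary. So (8) is enough.

Choose a minimal pocket $Y^*$ nested in $Y$ with $|D(Y)|-|D(Y^*)|<\tau$. By (2) and (5),
$$\Phi(Y)\le\Phi(Y^*)+\tau\sqrt M.$$
If $Y^*$ is a single vertex we are done. Otherwise, every pocket properly nested in $Y^*$ has smaller rank than $Y$, so it satisfies (8).

Apply Proposition 2 to $Y^*$, and then recursively to the standard pieces that it produces. This gives $O(\log n)$ generations $\mathcal K$, each consisting of disjoint pieces. Write $Y'\in K$ when the pocket $Y'$ is produced in treating $K$. From (7) and the induction hypothesis,
$$\Phi(Y^*)\lesssim\sqrt M+\tau\sum_{\mathcal K}\Bigg(\sum_{K\in\mathcal K}\Big(\sum_{Y'\in K}\sqrt{\mu(Y')}\Big)^2\Bigg)^{1/2}.$$

Let $N_K(A)$ count the pockets $Y'\in K$ with mass in $[A,2A)$. There are $O(\log n)$ dyadic values of $A$. It therefore suffices to show, for each generation and each $A$, that
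$$\sum_KA\,N_K(A)^2\lesssim M.\tag{9}$$

We have two bounds:
$$N_K(A)\lesssim\mu(K)^{1/4},\qquad\sum_KN_K(A)\lesssim1+MA^{-3/2}.$$
The first is Proposition 2. For the second, the discs of two pockets overlap only if the pockets are adjacent, and each pocket is adjacent to $\lesssim1$ others. So R3 and (4) apply.

- If $A>M^{2/3}$, the second bound gives $\sum_KN_K(A)\lesssim1$, and (9) follows.
- If $A\le M^{2/3}$, a piece with $\mu(K)>A^2$ contributes $\lesssim A\,\mu(K)^{1/2}\le\mu(K)$. The other pieces have $N_K(A)\lesssim A^{1/2}$. Together they contribute $\lesssim A^{3/2}\sum_KN_K(A)\lesssim M$.

This proves (9). ∎

*Proof of Theorem 2.* Fix $\eta>0$ and put $\tau=n^\eta$. We prove that $s(F)\lesssim\tau\sqrt{|F|+1}$ for every $F$ bounded by a triangle of $G$, by induction on its rank as a 1-bubble.

Choose a minimal $F^*\subseteq F$, bounded by a triangle, with $|F|-|F^*|<\tau$. Lemma 1 gives $s(F)\le C(\tau+s(F^*))$. If $F^*$ has no inner vertex we are done. Otherwise the triangulations $F^*_\phi$ have smaller rank than $F$, so the induction hypothesis applies to them.

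If emptying them leaves $K_4$, conclude by Lemma 1. If not, conclude by Propositions 1 and 3 with $\kappa\lesssim\tau$. Taking $F=G$ and letting $\eta$ tend to $0$ proves the theorem. ∎

## 6. Application to random planar graphs

Giménez and Noy [13] proved that the number $g_n$ of labelled planar graphs satisfies
$$g_n\asymp n^{-7/2}\beta^nn!\tag{10}$$
for a constant $\beta$, and that a positive proportion of them are connected. By (10), the probability that a random planar graph splits into parts of sizes $k\le n/2$ and $n-k$ is $O(k^{-7/2})$. So with high probability one component misses at most $\log n$ vertices, and these can be drawn separately. We may therefore take $R$ uniform among *connected* planar graphs.

Choose any embedding of $R$. In each face with boundary walk $v_1\dots v_k$, insert a cycle $u_1\dots u_k$ and join $u_i$ to $v_i$ and $v_{i+1}$. Then join all the $u_i$ to a new *centre*. This gives a triangulation $G\supseteq R$ with at most $9n$ vertices.

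We check that each of R1–R4 holds with high probability, for every fixed value of its parameters and with $n^\epsilon$ in place of $n^{o(1)}$. The bound in R4 will be deterministic. A diagonal argument and Theorem 2 then give Theorem 1. Random triangulations are treated in Section 6.4.

With high probability, the degrees of $R$ are $O(\log n)$ by McDiarmid and Reed [20]. If some embedding has a face with $k$ vertices, a new vertex can be attached to that face in $2^k$ ways. This event therefore has probability at most $2^{-k}g_{n+1}/(cg_n)=O(n2^{-k})$, for a constant $c>0$. Hence the degrees of $G$ are $O(\log n)$, which gives R1. We work on this event from now on.

### 6.1. Counting decompositions

A *decomposition* of $R$ is a list of planar graphs $R_i$. The graph $R_i$ has $N_i$ vertices, of which $d_i\ge1$ are marked. Each marked vertex has an ordered list of at most $t$ neighbours. We require that $R$ is obtained by deleting the marked vertices and identifying some of the listed neighbours, according to a prescribed pattern.

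**Lemma 7.** *For fixed $t$, and for a given pattern and given sizes, the expected number of decompositions of $R$ is at most*
$$n^{7/2}\prod_iC^{d_i}N_i^{d_i-7/2}.$$

*Proof.* Count in two ways the decompositions in which both $R$ and all the $R_i$ are labelled. The number of decomposed labelled graphs is then at most
$$n!\prod_i(t!\,N_i)^{d_i}\,g_{N_i}/N_i!.$$
Now use (10) and the bound $\sum N_i\le n+(t+1)\sum d_i$. ∎

The series $\sum N^{-3/2}$ converges, and its tail from $n^\eta$ is $O(n^{-\eta/2})$. This gives the following.

**Corollary 1.** *Fix $\eta>0$ and put $J=\lceil8/\eta\rceil$. For any fixed $p$ and $t$, with high probability $R$ has no decomposition into at most $p$ parts, all with $d_i\le2$, in which $J$ parts have at least $n^\eta$ vertices.*

A subgraph $\Sigma$ of $G$ gives a decomposition by *cutting*, with one part for each face of $\Sigma$. That part contains the portion of $R$ inside the face, and a copy of each occurrence of a vertex of $R$ on its boundary. Each boundary walk is capped by a marked vertex adjacent to these copies. An edge of $R$ lying on $\Sigma$ is kept on one side.

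Every vertex of $G$ is within distance $2$ of $R$. So a region with polylogarithmic boundary and $A\ge n^\epsilon$ vertices of $G$ contains at least $A/(\log n)^C$ vertices of $R$.

### 6.2. Bubbles

We use the following observation. If a cycle in $N_r(x)$ separates two faces, then so does some fundamental cycle of a breadth-first tree of $N_r(x)$. Indeed, the given cycle is a sum of fundamental cycles modulo $2$. Each of these has length at most $2r+1$.

*Condition R4.* Let $Z_0\supset Z_1\supset\cdots$ be a chain as in R4, with boundary cycles $C_l\subseteq N_r(x_l)$. Let $J$ be given by Corollary 1 for the exponent $\eta/2$.

Suppose that some $C_l$ and $C_{l+J}$ are at distance at most $4r$. Then $C_l,\dots,C_{l+J}$ all lie in $N_{7r}(x_l)$. The subgraph induced by this ball has polylogarithmic size. So each of the $J$ differences contains a face of this subgraph with at least $n^{\eta/2}$ vertices of $R$. Separate every two of these faces by a fundamental cycle, and add the tree paths from these cycles to $x_l$. We obtain a connected subgraph of bounded size. Cutting along it contradicts Corollary 1.

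Otherwise the balls $N_r(x_{lJ})$ are pairwise disjoint. In each of them, choose a fundamental cycle $\sigma_l$ enclosing a fixed face of the last bubble. These cycles are disjoint and nested. The annulus between $\sigma_l$ and $\sigma_{l+3}$ contains $Z_{(l+1)J}\setminus Z_{(l+2)J}$. If the chain is long, cutting along $\sigma_0,\sigma_3,\dots,\sigma_{3J}$ again contradicts Corollary 1.

*Condition R3.* The bound $|Z|/A$ settles the case $A\le n^\epsilon$. Let $A>n^\epsilon$, and suppose that $Z$ contains more than $n^\epsilon(1+MA^{-3/2})$ bubbles as in R3, where $M=|Z|$.

At the cost of a polylogarithmic factor, we may assume that the balls containing their boundaries are disjoint from each other and from the boundary of $Z$. Each bubble contains a face of its ball with at least $A_1=A/(\log n)^C$ vertices of $R$. Enclose this face by a fundamental cycle of that ball.

The chosen cycles are disjoint and lie inside $Z$. If one of them is inside another, the face chosen for the outer cycle lies between them. By R4, their nesting depth is therefore bounded. So we can select
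$$j=\big\lceil n^{\epsilon/2}(1+MA_1^{-3/2})\big\rceil$$
of these cycles with disjoint interiors. Cut along them.

The outer part $R_0$ has $j$ marked vertices. Let $S$ be the set of vertices of $R$ on the boundary of $Z$. The marked vertices lie in a set of at most $M$ vertices, which is a union of components of $R_0-S$. Both $|S|$ and the number of these components are polylogarithmic. Given $R_0$, there are thus at most $e^{(\log n)^C}$ choices for this set.

In the proof of Lemma 7, we may accordingly replace $N_0^j$ by $e^{(\log n)^C}M^j$. We may also divide by $j!$, since the cycles are unordered. Summing over the sizes of the parts bounds the probability by
$$e^{(\log n)^C}\,\frac{(CMA_1^{-3/2})^j}{j!}\le e^{(\log n)^C}\,(Cn^{-\epsilon/2})^j.$$
As $j\ge n^{\epsilon/2}$, the sum over $M$ and $A$ tends to $0$.

### 6.3. Growth of balls

The *angular graph* of a map joins each vertex to its incident faces.

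**Lemma 8.** *Fix $\epsilon>0$ and let $i,j\le2n$. All but a fraction $O(n^{-2})$ of the rooted 3-connected maps with $i+1$ vertices and $j+1$ faces have the following property. Every ball of radius $\rho$ in the angular graph, other than the whole graph, has at least $n^{-\epsilon}\rho^4$ vertices.*

*Proof.* The claim is trivial if $i+j+2\le n^{\epsilon/4}$, so assume otherwise. Put $\delta=\epsilon/9$.

*Trees.* Deleting the root edge of the angular graph gives an irreducible dissection of the hexagon. By the bijection of Fusy, Poulalhon and Schaeffer [12], it is the closure of a bicoloured binary tree with $i-2$ black and $j-2$ white nodes. Each tree comes from a bounded number of rooted maps.

In the closure, a stem followed by three edge sides along the contour is completed so as to close a quadrangle. This is repeated as long as possible. The remaining stems are attached to the hexagon.

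Root the tree at a stem. Label its corners along the periodic contour, adding $2$ at a stem and subtracting $1$ at an edge side. Local closures preserve these labels. So each corner is adjacent to the first later corner with a smaller label, or to the hexagon if there is none. Following these edges from two corners gives the following bound: if the labels between them span a range of length $k$, their distance is at most $2k+5$.

Going around a subtree adds $2$ to the label. Hence the first corners of a node and of its child differ by $-1$ or $+1$, according to the side of the child. The other corners of a node are within $4$ of its first one.

*Comparison with a branching process.* Bender and Wormald [2] proved that the number of maps is asymptotic to
$$\frac1{3^5ij}\binom{2i}{j+3}\binom{2j}{i+3},$$
uniformly as $\max(i,j)\to\infty$. Put $p=j/2i$ and $q=i/2j$, so that $pq=1/4$. Fill each of the two slots of a black node with probability $p$, and each slot of a white node with probability $q$, independently.

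The numbers $p,q,1-p,1-q$ are all at least $1/(Cn)$. So each of our trees has probability at least $n^{-C}$ divided by the number of maps. It suffices to show that, in this branching process, the bad trees with at most $4n$ nodes have superpolynomially small probability.

A given left–right word of length $d$ is the address of a node with probability at most $2\cdot2^{-d}$. At the cost of a polynomial factor, we may thus consider one segment of a uniformly random address, with independent side subtrees. Let the segment have length $\ell\ge n^\delta$.

- By Hoeffding's inequality, its label increment exceeds $n^\delta\sqrt\ell$ with superpolynomially small probability.
- The black descendants of a node form a critical process with at most $4$ children per individual. Optional stopping and Kolmogorov's inequality, applied to its centred walk, show that it has at least $s$ nodes with probability at least $c/\sqrt s$, uniformly in $p,q$. So, except with probability $2e^{-c'n^\delta}$, the segment has on each side a subtree with at least $\ell^2n^{-2\delta}$ nodes.

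Assume that no segment is exceptional, and take two corners in an interval of $g$ consecutive corners. The tree path between them consists of two ancestral segments. The subtrees on one side of each segment are traversed within the interval, except possibly at its two extreme nodes. Both segments therefore have length $O(n^\delta\sqrt g)$.

Consequently the labels in the interval span $O(n^{2\delta}g^{1/4})$. The interval visits at least $g/3$ nodes, and they are all within distance $O(n^{2\delta}g^{1/4})$ of each other. Every vertex is within bounded distance of a node, so the lemma follows. ∎

*Condition R2.* Decompose $R$ into blocks, and each block into cycles, bonds and 3-connected components [24].

Given its vertex set and its number of edges, a 3-connected component is uniformly distributed. Indeed, it can be replaced by any other one, the substituted networks being reattached in lexicographic order of the edges. There are at most $n$ such components. So with high probability they all satisfy Lemma 8.

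The vertices of a face of a component lie on a common face of $R$, and distinct faces of the component give distinct faces of $R$. Using the centres, the angular graph of a component therefore maps injectively into $G$, with distances at most doubled. Similarly, the vertices of a cycle or of a bond are within distance $4$ of each other in $G$.

Consider a path in the block tree, or in the decomposition tree of a block. Among any two consecutive nodes, one contributes a new vertex. Cut $R$ at every $\lceil3n^\epsilon\rceil$-th cut vertex or separating pair of the path, and cap each cut with a marked vertex. The parts are planar and have $d_i\le2$. By Corollary 1, all these paths have length $O(n^\epsilon)$.

It follows that any two vertices of $R$ are joined by a sequence $v_0,\dots,v_k$ with $k\le n^{3\epsilon}$, in which consecutive terms are adjacent or belong to a common component.

Now let $N_\rho(x)\ne G$, with $\rho\ge n^{4\epsilon}$; smaller radii are trivial. Take such a sequence from a vertex within distance $2$ of $x$ to a vertex at distance at least $\rho-2$ from $x$. Put $\ell=\rho/(4n^{3\epsilon})$, and consider the first $i$ with $d_G(v_i,v_{i+1})>\ell$.

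These two vertices belong to a 3-connected component. The angular ball of radius $\lfloor\ell/2\rfloor$ around $v_i$ misses $v_{i+1}$. By Lemma 8 it has at least $\rho^4n^{-14\epsilon}$ vertices. Its image lies in $N_\rho(x)$, which proves R2.

### 6.4. Random triangulations

For a uniformly random simple triangulation, take $G=R$.

- The root degree has an exponential tail, uniformly in $n$ [1]. This gives R1.
- Lemma 8 with $j=2i-3$, together with R1, gives R2.
- By Tutte's formula [23], labelled triangulations satisfy (10) with $\beta=256/27$. If the edges of $\Sigma$ are kept on both sides when cutting, all parts are again simple triangulations. So Sections 6.1 and 6.2 apply and give R3 and R4.

This completes the proof of Theorem 1. ∎

## 7. Conclusion

Quadratic area is necessary in the worst case, but only a vanishing proportion of planar graphs need it: almost all of them can be drawn in area $n^{1+o(1)}$. Two counting exponents enter the proof, namely $4$ for the growth of balls and $3/2$ for the number of bubbles. They balance exactly in (9). Any other family satisfying R1–R4 is covered by Theorem 2.

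Our argument does not remove the factor $n^{o(1)}$. We leave open whether a random planar graph can be drawn in area $O(n)$.
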